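# Stability of the De Gregorio ground states from Wirtinger's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Jia, Stewart and Šverák on the De Gregorio equation near the equilibria $A\sin(\theta-\theta_0)$. We place a zero of the vorticity $\omega$ at the origin and show that the deficit of $\omega/\sin(\theta/2)$ in Wirtinger's inequality is a Lyapunov function. The mean of $\omega$ cancels exactly from its derivative. The same proof therefore gives the stability of all shifted ground states, which Lei, Liu and Ren conjectured.

## 1. Introduction

Functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ are real unless stated otherwise. We write

$$f=\sum_k f_ke^{ik\theta},\qquad f^\sharp=\sum_{|k|\ge2}f_ke^{ik\theta},\qquad [f,g]=fg'-f'g .$$

The Hilbert transform $H$ has multiplier $-i\operatorname{sgn}k$. De Gregorio's modification [2] of the Constantin–Lax–Majda model [1] is

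$$\omega_t=[\omega,u],\qquad u'=H\omega,\qquad \int u=0. \tag{1}$$

Thus $u_k=-\omega_k/|k|$ for $k\neq0$. The mean $c$ of $\omega$ is conserved, since $\int[\omega,u]=2\int\omega H\omega=0$. The functions $c+A\sin(\theta-ct-\theta_0)$ solve (1), and they are equilibria when $c=0$.

**Theorem.** *There are absolute constants $\delta,C>0$ with the following property. Let $\omega^{\rm in}\in H^2(\mathbb T)$ have mean $c$ and zeros $x_+,x_-$ such that*

$$a_\pm:=\mp(\omega^{\rm in})'(x_\pm)>0,\qquad \varepsilon:=\|(\omega^{\rm in})^\sharp\|_{H^2}<\delta\min(a_+,a_-).$$

1. *Equation (1) has a global classical solution $\omega\in C^1(\mathbb R\times\mathbb T)\cap L^\infty_{\rm loc}(\mathbb R;H^2)$ with datum $\omega^{\rm in}$. It is unique among $C^1$ solutions.*

2. *Let $A_\pm=(a_\pm^2+c^2)^{1/2}$. There are phases $\theta_\pm$ such that, for $\pm t\ge0$ and $1\le s<3/2$,*
$$\|\omega(t)-c-A_\pm\sin(\theta-ct-\theta_\pm)\|_{H^s}\le C\frac{A_\pm}{a_\pm}\,\varepsilon\, e^{-(3-2s)a_\pm|t|/5}.$$

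3. *For all $t\in\mathbb R$,*
$$C^{-1}\|(\omega^{\rm in})^\sharp\|_{H^{3/2}}\le\|\omega^\sharp(t)\|_{H^{3/2}}\le C\|(\omega^{\rm in})^\sharp\|_{H^{3/2}} .$$
*If $\varepsilon\ne0$, no sequence $\omega(t_n)$ with $|t_n|\to\infty$ converges in $H^{3/2}$.*

Every function sufficiently close to $A\sin(\theta-\theta_0)$, $A\ne0$, in $C^2$ or just in $H^2$ satisfies the hypothesis. Under the standing convention $c=0$ of [3, §2.3], we obtain Theorem 1.1 of Jia, Stewart and Šverák [3], including their formula $A_\pm=a_\pm$ for the amplitudes. The non-convergence assertion there must of course exclude data that are already equilibria.

One phrase in [3, Theorem 1.1] needs a correction. It speaks of a "$C^2$-solution", but (1) does not preserve $C^2$, even near an equilibrium. The Appendix gives a counterexample. It also shows that the solution does stay in $C^2$ when both $\omega^{\rm in}$ and $H\omega^{\rm in}$ are $C^2$, for example for $C^{2,\gamma}$ data.

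### Previous proofs

The proof in [3] uses the spectral theory of the linearized operator, a Heun equation, compact perturbations of semigroups and weighted bounds for $H$. Its nonlinear part uses a fractional commutator estimate, a change of time variable and a bootstrap in two norms.

The simplest earlier approach I know is that of Lei, Liu and Ren [4]. Their estimate is also used in later work, such as [5, 6]. They prove exponential decay of the perturbation $\eta$ in the norm $\|\eta'/\sin(\theta/2)\|_{L^2}$. To do so, they compute the linearized operator in special odd and even bases and identify the resulting sequence norm with the weighted norm. They then pass to a quotient by a neutral mode, which is recovered from the mean and contributes its own nonlinear error.

A further perturbation argument in [4] allows a small nonzero mean. Stability for every mean is conjectured at the end of [4, §3]. The decay in [4] is at the level of $H^1$, so reaching $H^{3/2}$ requires a higher-order estimate as well, such as the one in [3, §4.1].

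### What is new

The proof below consists of two elementary lemmas.

- **Lemma 1** is a closed differential inequality for a new Lyapunov function $Q$. It holds for every smooth solution with a zero of negative slope. Since $Q$ vanishes on the whole family of limiting profiles, there is no neutral mode to estimate. Only ordinary Fourier series are needed, and the nonlinear term is handled by the unweighted $H^1$ estimate for transport.
- **Lemma 2** is one identity for all polynomially weighted Fourier energies. It gives the local theory and both bounds in $H^{3/2}$. The commutator estimate is replaced by evaluating a polynomial at $j=0$ and $j=1$.

The result is also more general, because $c$ need not be small. Each shifted ground state $c(1-\cos\theta)-\sin\theta$, $c\in\mathbb R$, has $a_\pm=1$ and $\varepsilon=0$. The Theorem therefore proves the conjecture of [4] for $H^2$ perturbations.

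I take from [3] the frame attached to a zero, the conservation of the slope there, and the weight $(k-1)^2(k+1)$. The idea of a first-order energy that involves $\sin(\theta/2)$ and has a telescoping derivative comes from [4]. No result of either paper is used. I have not optimized the exponent $1/5$. For small mean and $a_+=1$, [4] obtains any exponent below $3/8$ in $H^1$.

Constants in $\lesssim$ are absolute unless a dependence is indicated.

## 2. The Lyapunov function

Put

$$\rho(\theta)=2\sin(\theta/2),\qquad \lambda_m=m(m+1),\qquad \mu_k=(k-1)^2(k+1).$$

Let $f\in H^2(\mathbb T)$ with $f(0)=0$. The formula $f(\theta)/\theta=\int_0^1f'(\tau\theta)\,d\tau$ and Minkowski's inequality give Hardy's inequality

$$\|f/\rho\|_{H^1(-\pi,\pi)}\lesssim\|f\|_{H^2}. \tag{2}$$

The function $f/\rho$ is $2\pi$-antiperiodic, and its Fourier coefficients are given by the tails $S_m(f)=\sum_{k>m}f_k$. Indeed, divide $f=2\operatorname{Re}\sum_{k\ge1}f_k(e^{ik\theta}-1)$ by $\rho=-ie^{-i\theta/2}(e^{i\theta}-1)$ to get

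$$f/\rho=2\operatorname{Re}\sum_{m\ge0}iS_m(f)\,e^{i(m+1/2)\theta}. \tag{3}$$

By Parseval's identity, the deficit of $f/\rho$ in Wirtinger's inequality is

$$Q(f):=\frac1{4\pi}\int_{-\pi}^{\pi}\Big(\big((f/\rho)'\big)^2-\tfrac14(f/\rho)^2\Big)d\theta=\sum_{m\ge1}\lambda_m|S_m(f)|^2. \tag{4}$$

We write $Q(f,g)$ for the associated symmetric bilinear form. The last sum involves only $f^\sharp$. Applying (2) to $f^\sharp-f^\sharp(0)$ therefore gives

$$Q(f)\lesssim\|f^\sharp\|_{H^2}^2. \tag{5}$$

Now let $\omega$ be a smooth solution whose datum has a zero with slope $-a<0$. Let $x(t)$ be the trajectory of $u$ starting at that zero. Since

$$(\partial_t+u\partial_\theta)\,\omega=u'\omega,\qquad(\partial_t+u\partial_\theta)\,\omega'=u''\omega,$$

the point $x(t)$ remains a zero with slope $-a$. In this section only, replace $\omega$ by $\omega(t,\theta+x(t))$ and $u$ by $u(t,\theta+x(t))-\dot x(t)$. The equations $\omega_t=[\omega,u]$ and $u'=H\omega$ still hold, and now

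$$\omega(t,0)=u(t,0)=0,\qquad \omega'(t,0)=-a.$$

**Lemma 1.** *In this frame, $Q=Q(\omega(t))$ satisfies*

$$\|\omega-c(1-\cos\theta)+a\sin\theta\|_{H^1}\lesssim Q^{1/2}, \tag{6}$$

$$\dot Q\le-\big(1-\tfrac1{\sqrt3}\big)\,a\,Q+C_0\,Q^{3/2}, \tag{7}$$

*where $C_0$ is an absolute constant.*

**Proof.** Write $S_m=S_m(\omega)$. Since $0=\omega(t,0)=c+2\operatorname{Re}S_0$, we have $2S_0=-c+i\alpha$ with $\alpha=\alpha(t)$ real. Separating the term $m=0$ in (3) gives

$$\omega=\Omega+\eta,\qquad \Omega=c(1-\cos\theta)-\alpha\sin\theta,\qquad \eta=\rho G,$$

where $G$ is the sum of the terms with $m\ge1$. By (4),

$$\|\eta\|_{H^1}\lesssim\|G\|_{H^1}\lesssim Q^{1/2}.$$

The slope condition says that $\alpha-a=G(0)$, so $|\alpha-a|\lesssim Q^{1/2}$. This proves (6).

Since $H\Omega=-\Omega'$, we have $u=-\Omega+v$ with $v'=H\eta$ and $v(0)=0$. Set $w=\omega+u=\eta+v$. Then $\omega_t=[\Omega,w]+[\eta,v]$. As $Q(\Omega,\cdot)=0$,

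$$\dot Q=2c\,Q(\omega,[1-\cos\theta,w])+2\alpha\,Q(\omega,[-\sin\theta,w])+2Q(\eta,[\eta,v]). \tag{8}$$

*The last term of (8).* We have

$$[\eta,v]/\rho=bG-vG',\qquad b=v'-\rho'\,v/\rho .$$

By (2), $\|b\|_{H^1}\lesssim\|v\|_{H^2}\lesssim Q^{1/2}$. Also $\int G'(vG')'=\frac12\int v'(G')^2$, because $v(G')^2$ is periodic. The integral formula in (4) now gives

$$|Q(\eta,[\eta,v])|\lesssim\big(\|b\|_{H^1}+\|v\|_{C^1}\big)\|G\|_{H^1}^2\lesssim Q^{3/2}.$$

*The first two terms of (8).* The Fourier coefficients of the brackets are

$$[1-\cos\theta,w]_k=\tfrac i2\big(2kw_k-(k+2)w_{k+1}-(k-2)w_{k-1}\big),$$

$$[-\sin\theta,w]_k=\tfrac12\big((k+2)w_{k+1}-(k-2)w_{k-1}\big).$$

For $k\ge1$ we have $w_k=(1-\frac1k)\omega_k$. Hence, for $m\ge1$,

$$\lambda_m(m-1)w_m=\mu_m\omega_m,\qquad \lambda_m(m+2)w_{m+1}=\mu_{m+1}\omega_{m+1}.$$

Summing the coefficients of the brackets over $k>m$ and shifting indices, we obtain

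$$\lambda_mS_m([1-\cos\theta,w])=\tfrac i2(\mu_{m+1}\omega_{m+1}-\mu_m\omega_m),$$

$$\lambda_mS_m([-\sin\theta,w])=\lambda_mS_m(w)-\tfrac12(\mu_{m+1}\omega_{m+1}+\mu_m\omega_m).$$

Multiply by $2\bar S_m$, sum over $m\ge1$ and take real parts. Using $\mu_1=0$ and $\omega_k=S_{k-1}-S_k$, we find

$$2Q(\omega,[1-\cos\theta,w])=\operatorname{Re}\Big(i\sum_{k\ge2}\mu_k|\omega_k|^2\Big)=0,$$

$$2Q(\omega,[-\sin\theta,w])=2\operatorname{Re}\sum_{m\ge1}\lambda_m\bar S_mS_m(w)-\sum_{k\ge2}\mu_k\big(|S_{k-1}|^2-|S_k|^2\big).$$

The first identity removes the mean from (8). In the second, sum by parts and use

$$S_m(w)=\frac m{m+1}S_m+\sum_{k>m}\frac{S_k}{\lambda_k},\qquad \mu_{m+1}-\mu_m=2m^2+\lambda_m-1 .$$

The terms $2m^2|S_m|^2$ cancel, leaving

$$2Q(\omega,[-\sin\theta,w])=-Q+K,\qquad K=\sum_{m,k\ge1}\frac{\lambda_{\min(m,k)}}{\lambda_{\max(m,k)}}\,\bar S_mS_k .$$

Since $\lambda_k+2\sum_{m<k}\lambda_m=\frac13(2k+1)\lambda_k$, the Cauchy–Schwarz inequality yields

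$$K^2\le Q^2\sum_{m,k\ge1}\frac{\lambda_{\min(m,k)}}{\lambda_{\max(m,k)}^3}=\frac{Q^2}3\sum_{k\ge1}\Big(\frac1{k^2}-\frac1{(k+1)^2}\Big)=\frac{Q^2}3 .$$

Thus $\dot Q=\alpha(-Q+K)+O(Q^{3/2})$ with $|K|\le Q/\sqrt3$ and $\alpha=a+O(Q^{1/2})$. This proves (7). ∎

## 3. Sobolev norms

We return to the original frame of (1).

**Lemma 2.** *For a real polynomial $p$, let $E_p=\sum_{n\ge1}p(n)|\omega_n|^2$. Smooth solutions of (1) satisfy*

$$|\dot E_p|\le C_r\|\omega\|_{H^1}E_p\qquad\text{if } p(n)=n^{2r},\ r=1,2,\dots, \tag{9}$$

$$|\dot E_p|\lesssim\|\omega^\sharp\|_{H^1}E_p\qquad\text{if } p(n)=\mu_n. \tag{10}$$

**Proof.** Equation (1) reads $\dot\omega_n=i\sum_{j+k=n}(j-k)u_j\omega_k$. Insert $\omega_k=-|k|u_k$ for $k\ne0$, symmetrize in $j,k$, and use $u_{-k}=\bar u_k$. For $n\ge1$ this gives

$$\dot\omega_n=-ic\,\omega_n+\frac i2\sum_{\substack{j+k=n\\ j,k\ge1}}(j-k)^2u_ju_k+in\sum_{k\ge1}(n+2k)\,u_{n+k}\bar u_k . \tag{11}$$

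Multiply by $2p(n)\bar\omega_n=-2np(n)\bar u_n$, sum over $n$ and take real parts. The result is

$$\dot E_p=\sum_{j,k\ge1}\sigma(j,k)\operatorname{Im}(u_ju_k\bar u_{j+k}),$$

where

$$\sigma(j,k)=(j+k)(j-k)^2p(j+k)-j^2(j+2k)p(j)-k^2(k+2j)p(k).$$

Let $d=\deg p$. The symmetric polynomial $\sigma$ has degree at most $d+3$ and vanishes at $j=0$. It is therefore divisible by $jk$, and $|\sigma(j,k)|\le C_p\,jk(j+k)^{d+1}$. By symmetry it suffices to sum over $j\le k$, where $j+k\le 2k$. Cauchy–Schwarz in $k$ gives

$$|\dot E_p|\le C_p'\sum_{1\le j\le k}|\omega_j|\cdot k^{d/2}|\omega_k|\cdot(j+k)^{d/2}|\omega_{j+k}|\le C_p'\sum_{j\ge1}|\omega_j|\,\sum_{k\ge1}k^d|\omega_k|^2 .$$

Since $\sum_{j\ge1}|\omega_j|\lesssim\|\omega\|_{H^1}$, this proves (9).

For $p(n)=\mu_n$, the polynomial $\sigma$ also vanishes at $j=1$:

$$\sigma(1,k)=\mu_k\mu_{k+1}-\mu_{k+1}\mu_k=0.$$

All sums in the preceding estimate may then be restricted to $j,k\ge2$. In that range $k^3\lesssim\mu_k$, which proves (10). ∎

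**Local existence.** The proof of (9) applies unchanged to the Galerkin truncations of (1) to the frequencies $|n|\le N$, which also conserve the mean. The case $r=1$ bounds them in $H^1$ on a time interval depending only on $\|\omega^{\rm in}\|_{H^1}$. For smooth data, the other cases bound them in every $H^r$ on the same interval. By compactness, smooth data have smooth solutions, and these continue as long as the $H^1$ norm stays bounded.

**Uniqueness.** Let $\omega,\tilde\omega$ be $C^1$ solutions, and set $\zeta=\omega-\tilde\omega$ and $y=u-\tilde u$. Then $\zeta_t=[\zeta,u]+[\tilde\omega,y]$ and $\|y\|_{H^1}\lesssim\|\zeta\|_{L^2}$. Hence

$$\Big|\frac d{dt}\int\zeta^2\Big|=\Big|\int 3u'\zeta^2+2\zeta\,[\tilde\omega,y]\Big|\lesssim\big(\|\omega\|_{H^1}+\|\tilde\omega\|_{H^1}\big)\int\zeta^2 , \tag{12}$$

and Gronwall's inequality gives uniqueness.

## 4. Proof of the Theorem

The symmetry $\omega(t)\mapsto-\omega(-t)$ of (1) exchanges the roles of $x_+$ and $x_-$. So it suffices to treat $t\ge0$. Write $a=a_+$ and $A=A_+$.

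**Smooth data.** Apply Lemma 1 at the zero $x_+$. By (5), $Q^{1/2}\lesssim\varepsilon<\delta a$ at $t=0$. Fix $\delta\le1$ so small that $C_0Q^{1/2}<a/50$ at $t=0$. As long as this inequality holds, (7) gives

$$\dot Q\le-\tfrac25aQ,$$

because $1-\frac1{\sqrt3}-\frac1{50}>\frac25$. Hence the inequality persists, and $Q^{1/2}\lesssim\varepsilon e^{-at/5}$.

The first Fourier coefficient of $c(1-\cos\theta)-a\sin\theta$ has modulus $A/2$. Thus (6) yields

$$\|\omega^\sharp(t)\|_{H^1}+\big|\,2|\omega_1(t)|-A\,\big|\lesssim\varepsilon e^{-at/5}. \tag{13}$$

This estimate is invariant under translations, so it holds in the original frame. It bounds $\|\omega(t)\|_{H^1}$, and the solution is therefore global.

By (13), $\int_0^\infty\|\omega^\sharp\|_{H^1}\,dt\lesssim\varepsilon/a\le1$. The energy in (10) is comparable to $\|\omega^\sharp\|_{H^{3/2}}^2$. Gronwall's inequality, used for both the upper and the lower bound, gives the estimate in part 3.

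**Data in $H^2$.** Approximate $\omega^{\rm in}$ by the partial sums of its Fourier series. They converge in $H^2$, hence in $C^1$. The simple zeros $x_\pm$ persist and their slopes converge, so the approximations eventually satisfy the hypothesis.

By (13) and (9), the corresponding solutions are bounded in $L^\infty(0,T;H^2)$ for each $T$. By (12) and interpolation, they converge in $C([0,T];H^s)$ for every $s<2$. Taking $s>3/2$, we see that the limit is a $C^1$ solution and that it inherits (13) and the estimate in part 3. Together with uniqueness, this proves part 1.

**Convergence.** For $1\le s<3/2$, interpolation gives

$$\|\omega^\sharp\|_{H^s}\le\|\omega^\sharp\|_{H^1}^{3-2s}\,\|\omega^\sharp\|_{H^{3/2}}^{2s-2}\lesssim\varepsilon e^{-(3-2s)at/5}.$$

For the first mode, (11) with $n=1$ and (13) give

$$\Big|\frac d{dt}\big(e^{ict}\omega_1\big)\Big|\le2\sum_{k\ge1}|\omega_k||\omega_{k+1}|\lesssim A\varepsilon e^{-at/5}.$$

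So $e^{ict}\omega_1(t)$ tends to a limit $\ell$, with error $O\big((A/a)\varepsilon e^{-at/5}\big)$. By (13), $2|\ell|=A$. Therefore $2\operatorname{Re}(\ell e^{i(\theta-ct)})=A\sin(\theta-ct-\theta_+)$ for some $\theta_+$, which proves part 2.

Finally, suppose $\varepsilon\neq0$. Then $\omega^\sharp(t)$ tends to $0$ in $H^1$, while its $H^{3/2}$ norm stays bounded below. No sequence $\omega(t_n)$ with $t_n\to\infty$ can converge in $H^{3/2}$. This completes part 3. ∎

## Appendix. The class $C^2$

This appendix is not used above. It justifies the correction to the phrase "$C^2$-solution". The obstruction is the one studied by Elgindi and Masmoudi [7]: $H$ is unbounded on $L^\infty$. Evolving a function together with its Hilbert transform is a known device; see [1, 8].

Let $\omega$ be the solution in the Theorem and put $g=\omega''$. Let $\Phi_t$ be the flow of $u$, and set

$$\tau(t,\theta)=\int_0^t\omega(t',\Phi_{t'}(\theta))\,dt'.$$

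**Proposition.** *There is a continuous function $F$ on $\mathbb R\times\mathbb T$ such that, for every $t$ and almost every $\theta$,*

$$\Phi_t'\cdot g(t)\circ\Phi_t=g^{\rm in}\cos\tau+(Hg^{\rm in})\sin\tau+F. \tag{14}$$

**Proof.** Differentiating (1) twice gives, in distributions,

$$g_t+(ug)'=\omega Hg+\omega'H\omega'.$$

Let $Z=g+iHg$ and $T_fh=H(fh)-fHh$. Applying $1+iH$ and using $H^2g=-g$, we get

$$Z_t+(uZ)'+i\omega Z=R,\qquad R=iT_\omega Hg-i(T_ug)'+(1+iH)(\omega'H\omega').$$

In the sum

$$(T_fh)_n=-i\sum_{j+k=n}(\operatorname{sgn}n-\operatorname{sgn}k)f_jh_k,$$

only terms with $|j|\ge|n|$ survive. Young's inequality therefore gives $\|T_fh\|_{H^r}\lesssim\|f\|_{H^{r+1}}\|h\|_{L^2}$ for $r=1,2$. Since $H^1$ is an algebra, it follows that $R\in L^\infty_{\rm loc}(\mathbb R;H^1)$.

The flow is $C^1$, so we may change variables in the weak formulation. The function $Y=\Phi_t'\cdot Z\circ\Phi_t$ then solves

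$$Y_t+i\tau_tY=\Phi_t'\cdot R\circ\Phi_t.$$

Hence $Y-e^{-i\tau}Z^{\rm in}$ is continuous in $(t,\theta)$. Taking real parts gives (14). ∎

There are three consequences for $C^2$ data.

- Since $Hg^{\rm in}\in L^p$ by M. Riesz's theorem, $\omega(t)\in W^{2,p}$ for all $t$ and all $p<\infty$.

- If $H\omega^{\rm in}$ is also $C^2$, then $\omega\in C(\mathbb R;C^2)$.

- In general no $C^2$ solution exists. For small $\kappa>0$, take
$$\omega^{\rm in}=-\sin\theta+\kappa\sum_{k\ge2}\frac{\sin k(\theta-\pi/2)}{k^3\log k}.$$
A sine series whose coefficients $b_k$ decrease and satisfy $kb_k\to0$ converges uniformly [9, Ch. V, §1]. So this datum is $C^2$, and it tends to $-\sin\theta$ in $C^2$ as $\kappa\to0$. However,
$$Hg^{\rm in}=-\cos\theta+\kappa\sum_{k\ge2}\frac{\cos k(\theta-\pi/2)}{k\log k}$$
is essentially unbounded near $\pi/2$, since its Fejér means at that point tend to infinity. Also $\tau(t,\pi/2)=-t+o(t)$. By (14), $\omega''(t)$ is unbounded for all small $t\ne0$. Uniqueness among $C^1$ solutions rules out any other solution of class $C^2$.
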